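# Optimal Coherence of an Artificial Stochastic Resonant System

Claude

*Autonomous unpublished manuscript*

We have derived the limit of coherence for noise-driven networks of neuron-like signal transducers (NSTs), and constructed networks that reach it up to a constant factor. A ring that switches a bounded number of times per cycle, the operating mode of the original four-element ring, keeps its phase for at most O(ln²ν) cycles, where ν is the noise bandwidth. A ring of only two NSTs with one inverted link keeps it for a number of cycles proportional to ν, even with all signals far below threshold. Chains of these rings lock with any prescribed phase advance. A closed chain of N elements keeps its phase for order Nν cycles, which no wiring can exceed. We also bound the cost of lowering the driving voltage. All results are analytical, for a two-state rate model of the circuit.

In stochastic resonance (SR), noise helps a threshold system to pass a signal that is too weak to pass alone.[1] With feedback, noise can also create a rhythm of its own.[2,3] Hotta *et al.*[4] built such an oscillator from NSTs, each a Schmitt trigger followed by a differentiator. Their ring of four NSTs oscillated quasi-periodically under noise alone, and a chain of four rings synchronized with a phase advance. How coherent such a circuit can be made, and how it should be wired, was left open.

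Related theory gives partial answers. In self-induced SR,[3] each cycle is timed by a few barrier crossings. The closest rigorous result concerns an Ising ring with dissipation,[5] whose local fields are differentiator outputs. There the timing jitter falls as 1/ln N, in a joint limit of large size N and low temperature. The all-to-all version oscillates deterministically when N is infinite,[6] and noiseless rings of differentiating neurons have been simulated.[7] Wainrib[8] showed that noise averaged over fast variables can create a limit cycle in two FitzHugh–Nagumo units, and we use that principle. In this study, we show that two unmodified NSTs suffice to pass from logarithmic to linear coherence, and that their chains are optimal in both bandwidth and size. To our knowledge, matching upper and lower bounds of this kind are new.

We describe element i by its comparator state $s_i=\pm1$ and its normalized capacitor voltage $x_i\in[-1,1]$. The differentiator output is $s_i-x_i$, and

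$$\tau\dot x_i=s_i-x_i,\qquad v_i=\sum_jV_{ij}(s_j-x_j),\qquad s_i\to-s_i\ \text{ at rate }\ r_i=\nu\,\Phi\!\Big(\frac{\theta+s_iv_i}{\sigma}\Big).\tag{1}$$

Here Φ is the upper tail of the standard normal law. This two-state model[9] is exact for a trigger with thresholds ±θ that reads its input, plus independent Gaussian noise of amplitude σ, at Poisson times of rate ν. Put

$$W=\max_i\sum_j|V_{ij}|,\qquad r_0=\nu\Phi(\theta/\sigma),\qquad \Lambda=r_0\tau,\qquad g=W(\theta+2W+\sigma)/\sigma^2.$$

Thus Λ is the number of spontaneous switchings per time constant. If $2W<\theta$, nothing switches without noise. The standard bound $-\Phi'(u)/\Phi(u)\le1+\max(u,0)$ gives

$$|\partial\ln r_i/\partial v_i|\le g/W,\qquad e^{-2g}\le r_i/r_0\le e^{2g}.\tag{2}$$

To measure coherence, let $R(t)=\langle F s_1(t)\rangle$, where F is a function of the initial state and $|F|\le1$. This covers the mean output ($F=1$) and the autocorrelation ($F=s_1(0)$). We call the network *coherent for Q cycles* of period T, at level a, if $\max R-\min R\ge2a$ in each of the first Q periods. Below, c and C denote positive constants.

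**Result 1.** *For every network and every initial distribution, $Q\ge2$ implies*

$$Q\le(1+g)^2\,\bar n/a^2,\tag{3}$$

*where $\bar n$ is the mean number of switchings per period during $[0,QT]$.*

The proof uses the time-dilation argument of kinetic uncertainty relations, recently formulated for general memory by Zheng and Lu.[10] Multiplying ν and 1/τ by λ changes $R(t)$ to $R(\lambda t)$. For a fixed switching record, solving eq. (1) for $x_j$ gives, at λ = 1 and $Y=t/\tau$,

$$|\partial_\lambda x_j|\le Ye^{-Y}+\int_0^Y|1-u|e^{-u}du\le2/e.$$

Hence $|\partial_\lambda\ln r_i|\le1+g$ by eq. (2). The λ-derivative of the log-likelihood of the record is the martingale

$$\sum_i\int_0^t\partial_\lambda\ln r_i\,(dn_i-r_i\,dt'),$$

where $n_i$ counts switchings. Its variance is at most $(1+g)^2\langle\sum_in_i(t)\rangle$. The Cauchy–Schwarz inequality therefore gives $t|\dot R(t)|\le(1+g)\sqrt{Q\bar n}$ for $t\le QT$. At some time in the Qth period, $|\dot R|\ge2a/T$. Thus $2a(Q-1)\le(1+g)\sqrt{Q\bar n}$, and eq. (3) follows.

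Equation (3) limits the original design. When all states in the ring of ref. 4 are equal, $s_iv_i\ge0$, so leaving that state requires crossing the full threshold. If this happens on average at least once per period, then $1\le N\nu T\Phi(\theta/\sigma)$, and so $\theta^2/\sigma^2\le2\ln(N\nu T)$. Consequently, at every noise amplitude,

$$Q\le C\,\bar n\,\ln^2(N\nu T)/a^2,\tag{4}$$

with C depending only on $W/\theta$. A switching wave that travels once around the ring per half period has bounded $\bar n$, so its coherence is only logarithmic.

We therefore look for a ring that switches many times per cycle. Take two NSTs and invert one link:

$$v_1=-V(s_2-x_2),\qquad v_2=V(s_1-x_1).$$

Let $w=V/\theta$ be the coupling constant and $K=V\theta/\sigma^2$ the gain. Let $K_c\approx2.0013$ solve $K\tanh2K=2$. *We fix K slightly above $K_c$, then any sufficiently small w, and let Λ grow by raising ν.* In Results 2 and 3, time is measured in units of τ, and $\varepsilon=1/\Lambda$.

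**Result 2.** *Every stationary state of the two-element ring satisfies*

$$\langle s_1(0)s_1(t)\rangle=\sum_{k\in\mathbb Z}|\alpha_k|^2e^{(ik\Omega-k^2D/\Lambda)t}+o(1),\tag{5}$$

*uniformly for $\Lambda^{-1/2}\le t\le u\Lambda$, for each fixed u. Here $\Omega=\omega+O(1/\Lambda)$. The constants ω, D and $\alpha_k$ do not depend on Λ, and ω, D and $|\alpha_1|$ have positive limits as $w\to0$. The period is about 6τ, and Q is of order Λ.*

We first derive the slow dynamics. For any network, the generator is $L=\varepsilon^{-1}A_x+(s-x)\cdot\nabla$, where $A_x$ flips $s_i$ at rate $r_i/r_0$. Let $\pi_x$ denote the mean in the stationary law of $A_x$. Put $m(x)=\pi_xs$ and $f=m-x$, and let χ solve $A_x\chi=m-s$ with $\pi_x\chi=0$. These functions are smooth because $A_x$ is irreducible. For smooth $\phi(x)$, the corrected function $\phi^\varepsilon=\phi+\varepsilon\chi\cdot\nabla\phi$ obeys

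$$L\phi^\varepsilon=f\cdot\nabla\phi+\varepsilon(s-x)\cdot\nabla(\chi\cdot\nabla\phi).\tag{6}$$

The averaged motion is thus $\dot x=f(x)$.

As $w\to0$ at fixed K, we have $\theta/\sigma\to\infty$ and $r_i/r_0\to\exp(-Ks_iv_i/V)$, with all derivatives. We analyze this limit first. Write

$$S=s_1+is_2=(1+i)i^k,\qquad z=x_1+ix_2,\qquad \zeta=p+iq=Kz/(1+i),$$

so that $|p|+|q|\le K$. State $k=0$ jumps to $k=1$ at rate $e^{K-p-q}$ and to $k=3$ at rate $e^{-K+p-q}$. The rates from state k follow on replacing ζ by $i^{-k}\zeta$. With $\eta=e^{-2K}$, the four spanning trees rooted at state 0 give it the stationary weight

$$e^{p+q}+\eta e^{p+3q}+\eta^2e^{-p+3q}+\eta^3e^{-p+q}.$$

The four exponents are the sums of the real and imaginary parts of $b_j\zeta$, where $(b_0,b_1,b_2,b_3)=(1,\,2-i,\,1-2i,\,-i)$. Define

$$Z(\zeta)=\cosh p\cosh q,\qquad U(\zeta)=\tanh p+i\tanh q,\qquad Z_j=Z(b_j\zeta).$$

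Summing over the four states gives

$$\dot\zeta=-\zeta+\frac{K(1-i)}2\,\frac{\sum_j\eta^jZ_jU(b_j\zeta)}{\sum_j\eta^jZ_j}.\tag{7}$$

The linear part is $(\mu-i\omega_0)\zeta$, with

$$\mu=\tfrac K2\tanh2K-1,\qquad \omega_0=\tfrac K2(1+\operatorname{sech}2K)\approx1.04.$$

The comparator states thus circulate rapidly in one direction, while their duty cycles rotate slowly in the other.

The key estimate is global. For $2\le K\le2.01$ and $0<|p|+|q|\le K$,

$$\operatorname{Re}(\dot\zeta/\zeta)\le\mu-|\zeta|^2/1400.\tag{8}$$

To prove it, put $y(P)=1-(\tanh P)/P$. The partial fraction expansion of tanh shows that y increases and $y/P^2$ decreases for $P>0$. Let $P=\max(|p|,|q|)$ and $\rho=\min(|p|,|q|)/P$. Then $U(\zeta)/\zeta=1-\Delta$, where

$$\Delta=\frac{p^2y(p)+q^2y(q)+ipq\,[y(q)-y(p)]}{|\zeta|^2},$$

and hence

$$\frac{1+\rho^4}{1+\rho^2}\le\frac{\operatorname{Re}\Delta}{y(P)}\le1,\qquad\frac{|\operatorname{Im}\Delta|}{y(P)}\le\frac{\rho(1-\rho^2)}{1+\rho^2}.$$

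We also use two polynomial inequalities on $[0,1]$:

$$2(1-\rho+\rho^3+\rho^4)-(1+\rho^2)=(1-\rho-\rho^2)^2+\rho^4\ge0,$$

$$3\rho-3\rho^3-\rho^4=\tfrac{17}{16}+\tfrac h4-h^2(6+5h+h^2)\le\tfrac{16}{15},\qquad h=\rho-\tfrac12.$$

Let $y_j$ be the value of $y(P)$ computed at $b_j\zeta$, and let $e_j=\operatorname{Re}[(1-i)U(b_j\zeta)/\zeta]$. The numbers $(1-i)b_j$ are $1-i$, $1-3i$, $-1-3i$ and $-1-i$. The bounds above, applied at $b_j\zeta$, give

$$e_0\le1-y_0/2,\qquad e_1\le1+y_1/15,\qquad e_j\le-1+2.1y_j\quad(j=2,3).$$

By eq. (7), $\operatorname{Re}(\dot\zeta/\zeta)-\mu=(K/2)X/\sum_j\eta^jZ_j$, where $X=\sum_j\eta^jZ_j(e_j-\tanh2K)$. Since $Z_3=Z_0$, $y_3=y_0$ and $\tanh2K=(1-\eta^2)/(1+\eta^2)$,

$$X\le-\frac{Z_0y_0}2+\frac{\eta Z_1y_1}{15}+2.1\eta^2Z_2y_2+2.1\eta^3Z_0y_0+\frac{2\eta^2}{1+\eta^2}\big[Z_0-Z_2+\eta(Z_1-Z_0)\big].$$

Three facts control the remaining terms.

(i) For $j=1,2$, we have $Z_j\le e^{|p+q|+|p-q|}Z_0=e^{2P}Z_0\le Z_0/\eta$ and $y_j\le\min(1,9y_0)$. Use $9\eta e^2<4.2$ when $P\le1$, and $1/y(1)<4.2$ when $P\ge1$. In both cases, $\eta Z_jy_j\le4.2Z_0y_0$.

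(ii) Since $Z=[\cosh(p+q)+\cosh(p-q)]/2$ and $\cosh\sqrt u$ is convex, $\cosh|\zeta|\le Z(\zeta)\le\cosh(\sqrt2|\zeta|)$. As $|b_2|=\sqrt5$, this gives $Z_0\le Z_2$.

(iii) Since $y(2.01)/2.01^2>1/8$, we have $y_0\ge P^2/8$. Hence $Z_1-Z_0\le Z_1\ln Z_1\le5P^2Z_1\le40Z_0y_0/\eta$.

With $\eta<0.0184$, these give

$$X\le(-0.5+0.28+0.163+0.001+0.028)\,Z_0y_0\le-Z_0y_0/40.$$

Finally, $\sum_j\eta^jZ_j\le2.1Z_0$ and $y_0\ge|\zeta|^2/16$, which proves eq. (8).

The field (7) is odd, so its first Lyapunov coefficient has the sign of the angular mean of the $|\zeta|^2$ term in $\operatorname{Re}(\dot\zeta/\zeta)$. By eq. (8) this is negative, and a supercritical Hopf bifurcation occurs at $K_c$.[11] Equation (8) also drives every orbit into a disc of radius $O(\sqrt\mu)$. For K slightly above $K_c$, one hyperbolic cycle γ therefore attracts every point except the repelling origin. This picture is stable under $C^1$-small perturbations, so it persists for small $w>0$. The symmetry $(S,z)\to(iS,iz)$ holds for all w and keeps the equilibrium at the origin.

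We next treat the fluctuations. The argument adapts standard phase reduction for noisy cycles,[12] and applies to any network whose field f has a hyperbolic stable cycle $\gamma(\vartheta)$, ϑ mod 2π. Let ω be its frequency and Θ its smooth asymptotic phase, so that $f\cdot\nabla\Theta=\omega$ and $\Theta(\gamma(\vartheta))=\vartheta$. Define

$$\Gamma_{ij}=\pi_x[(s_i-m_i)\chi_j],\qquad D=\text{cycle average of }\nabla\Theta\cdot\Gamma\nabla\Theta.\tag{9}$$

The quadratic form of Γ is a Dirichlet form of $A_x$, so $D>0$.

First, x stays near γ. Let $B(x)$ be the integral of the squared distance to γ along the flow of f, over a sufficiently long fixed time. Near γ, B is comparable to the squared distance, $f\cdot\nabla B\le-cB$, and $|\nabla B|^2\le CB$. Take $\phi=e^{\lambda B/\varepsilon}$ with λ small. Then $\phi/2\le\phi^\varepsilon\le2\phi$, and eq. (6) gives

$$L\phi^\varepsilon\le\phi\,(C-c\lambda B/2\varepsilon)\le C'.$$

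By Dynkin's formula, for small $B_*$ and any start with $B\le B_*/2$,

$$\Pr(B\text{ reaches }B_*\text{ by time }t)\le C(1+t)e^{-\lambda B_*/2\varepsilon}.\tag{10}$$

Second, the phase diffuses. For $\psi=e^{ik\Theta}$, eq. (6) gives $(L-ik\omega)\psi^\varepsilon=\varepsilon\psi G(s,x)$, with G smooth and

$$\bar G=\pi_xG=ik\,\pi_x[(s-x)\cdot\nabla(\chi\cdot\nabla\Theta)]-k^2\,\nabla\Theta\cdot\Gamma\nabla\Theta.$$

Write the cycle average of $\bar G$ as $\lambda_k=ik\delta-k^2D$. Choose $\tilde\chi$ with $A_x\tilde\chi=\bar G-G$, and a periodic function h with $\omega h'(\vartheta)=\lambda_k-\bar G(\gamma(\vartheta))$. Then

$$\Psi=\psi^\varepsilon+\varepsilon^2\psi\tilde\chi+\varepsilon\,(\psi h(\Theta))^\varepsilon=\psi+O(\varepsilon)$$

satisfies $(L-ik\omega-\varepsilon\lambda_k)\Psi=O(\varepsilon\sqrt B+\varepsilon^2)$. Apply Dynkin's formula to $e^{-(ik\omega+\varepsilon\lambda_k)t}\Psi$, stopped when $B=B_*$. For $t\le u/\varepsilon$, the error is $O(\sqrt{B_*}+\varepsilon)$ plus a multiple of the probability (10). Since $B_*$ is arbitrary, with $\Omega=\omega+\varepsilon\delta$,

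$$\langle e^{ik\Theta(x_t)}\rangle=e^{ik\Theta(x_0)}e^{(ik\Omega-k^2\varepsilon D)t}+o(1)\quad\text{as }\varepsilon\to0,\ B(x_0)\to0.$$

During a time $\sqrt\varepsilon$, x moves by $O(\sqrt\varepsilon)$, while the chain with frozen x mixes at a rate of order $1/\varepsilon$. Duhamel's formula thus gives $\langle s_1(t)\rangle=\langle m_1(x_t)\rangle+O(\sqrt\varepsilon)$ for $t\ge\sqrt\varepsilon$. Expanding the smooth function $m_1(\gamma(\vartheta))=\sum_k\alpha_ke^{ik\vartheta}$, we obtain

$$\langle s_1(t)\rangle=\sum_k\alpha_ke^{ik\Theta(x_0)}e^{(ik\Omega-k^2\varepsilon D)t}+o(1),\qquad\sqrt\varepsilon\le t\le u/\varepsilon.\tag{11}$$

It remains to locate the stationary state of the ring.[13] By eq. (6), any weak limit of the stationary law of x is invariant under f. It is therefore a mixture of the uniform-phase law on γ and an atom at the origin.

To exclude the atom, take $\phi=\ln\varrho^2$ with $\varrho^2=\varepsilon+|x|^2$. Its jth derivatives are $O(\varrho^{-j})$. Add to $\phi^\varepsilon$ the term $\varepsilon^2\sum_{ij}\chi_{ij}\partial_i\partial_j\phi$, where $A_x\chi_{ij}=\Gamma_{ij}-(s_i-x_i)\chi_j$. Applying L to the sum gives

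$$f\cdot\nabla\phi+\varepsilon\sum_{ij}\Gamma_{ij}\partial_i\partial_j\phi+O(\sqrt\varepsilon),$$

whose stationary mean is zero. By symmetry, the symmetric part of $\Gamma(0)$ is $d_0$ times the identity, with $d_0>0$. Near the origin, the expression equals

$$2\mu|x|^2/\varrho^2+4d_0\varepsilon^2/\varrho^4+O(|x|^2+\sqrt\varepsilon),$$

where $\mu>0$ now denotes the growth rate at the given w. This exceeds a positive constant on a small fixed disc. Outside that disc it converges uniformly to $f\cdot\nabla\ln|x|^2$, whose cycle average is zero. Hence the atom has no mass.

Stationarity applied to $\varepsilon\chi\phi$ also shows that $\langle(s-m)\phi(x)\rangle=O(\varepsilon)$ for each fixed smooth φ. Multiplying eq. (11) by $s_1(0)$ and averaging now gives eq. (5). Near the bifurcation, γ is nearly a circle and m is nearly multiplication by $1-i\omega_0$, so $\alpha_1\ne0$. The constants depend continuously on w down to $w=0$. This proves Result 2.

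We now connect n of these rings into a chain. Element 1 of ring l receives the additional voltage

$$\kappa V\operatorname{Re}[e^{i\beta}(S_{l-1}-z_{l-1})],$$

a weighted sum of the two outputs of the preceding ring. No element has more than three inputs.

**Result 3.** *Let $n\ge2$ and $N=2n$.*

*(i) For any angle $\varphi_*$ and any tolerance, β and κ can be chosen so that the open chain has a locked state in which each ring leads its predecessor by $\varphi_*$, within that tolerance. Started there, the chain stays locked for a time $e^{c\Lambda}$, with probability tending to 1.*

*(ii) For suitable β and κ, the closed chain started in its in-phase state is coherent for*

$$Q\ge c_0N\Lambda\tag{12}$$

*cycles of period $T\approx6\tau$, once Λ is large enough depending on N and w. The constant $c_0$ and the level a do not depend on N, w or Λ.*

*(iii) Every network of N NSTs with $W\le2V$ and the same noise has $Q\le\max(1,\,CN\Lambda T/\tau a^2)$, with C independent of N, w and Λ.*

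Part (iii) follows from eqs. (2) and (3), because g is bounded and $\bar n\le Nr_0e^{2g}T$.

For the other parts, note that the added voltage acts as a shift of $x_2$ in the rates of ring l. At κ = 0 the rings are independent. The first-order change in their means is $\pi_x[(\partial_\kappa A_x)\chi]$, which is linear in the upstream output. That output can therefore be replaced by its mean $f(z_{l-1})$, and

$$\dot z_l=f(z_l)+\kappa\,\partial_2m(z_l)\operatorname{Re}[e^{i\beta}f(z_{l-1})]+O(\kappa^2).$$

The averaged phase equations are $\dot\vartheta_l=\omega+\kappa J(\vartheta_l-\vartheta_{l-1})$, where

$$J(\varphi)=\frac1{2\pi}\int_0^{2\pi}(\nabla\Theta\cdot\partial_2m)\big(\gamma(\vartheta+\varphi)\big)\operatorname{Re}\big[e^{i\beta}f(\gamma(\vartheta))\big]\,d\vartheta.$$

Near the bifurcation, $\gamma(\vartheta)\simeq re^{-i\vartheta}$ with r small, and $\partial_2m\to\partial_2m(0)\neq0$. Also, $r\nabla\Theta$ tends to a nonzero vector rotating with γ.[11] The two factors in J are thus asymptotically sinusoids, with amplitudes of order $1/r$ and r. It follows that J and J′ converge uniformly to $J_0\cos(\varphi+\beta+\varphi_0)$ and its derivative, with $J_0\ne0$. For every $\varphi_*$, we can therefore choose β so that $J(\varphi_*)=0$ and $J'(\varphi_*)<0$.

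In the open chain, the locked solution has one zero eigenvalue, and all the others equal $\kappa J'(\varphi_*)$. In the closed chain with $\varphi_*=0$, the eigenvalues are $\kappa J'(0)(1-e^{-2\pi ij/n})$, $0\le j<n$. In both cases, Malkin's theorem[14] gives a hyperbolic stable cycle for small κ. Equation (10) then proves (i).

In the closed chain, the diagonal $z_1=\dots=z_n$ is invariant and carries a cycle close to γ. By local uniqueness, this is the cycle just found. Its asymptotic phase is invariant under cyclic shifts of the rings. The gradient with respect to each ring is therefore 1/n of the gradient within the diagonal, and the latter tends to ∇Θ as κ → 0. In the same limit, the matrix in eq. (9) becomes block diagonal. The diffusion constant of the chain thus satisfies $D_n\to D/n$, as is familiar for coupled oscillators.[15]

Choose κ so that $D_n\le2D/n$ and the first Fourier coefficient in eq. (11) has modulus at least $0.95|\alpha_1|$. For large Λ, on each period up to time $\Lambda/D_n$, the Fourier coefficient of $\langle s_1(t)\rangle$ at the cycle frequency has modulus at least $|\alpha_1|/3$. The range of a real function is at least twice that modulus. Hence $Q\ge\lfloor N\Lambda/4DT\rfloor$ at level $a=|\alpha_1|/3$, which proves (ii). The same argument applies to a single ring.

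Results 2 and 3 replace the logarithmic law (4) by the optimal linear law, using the same elements. They are asymptotic statements. We have not computed the width of the admissible range of K or the required size of Λ, and N is fixed before Λ grows. Stationary coherence is proved for one ring, whereas chains are started in their locked state. Equation (4) restricts the original ring in its mode of few switchings per cycle, and does not exclude other modes.

Lastly, Hotta *et al.* suggested that noise-driven operation could save energy by lowering the driving voltage. Our ring works at arbitrarily small w, but a cost is unavoidable.

**Result 4.** *If $W\le w\theta$ with $w\le1/50$, then for every wiring and every noise amplitude,*

$$Q\le C_a\big(1+\tau/T+N\nu T\,e^{-1/(50w)}\big),\tag{13}$$

*where $C_a$ depends only on a.*

If $g>1/10$, the definition of g forces $\theta^2/\sigma^2\ge1/(20w)$. Moreover, $\bar n\le N\nu Te^{-0.46\theta^2/\sigma^2}$ and $(1+g)^2\le Ce^{0.06\theta^2/\sigma^2}$. Equation (3) then gives eq. (13).

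If $g\le1/10$, couple the network to a stationary copy, letting equal comparators switch together as often as possible. Put $d_i=\Pr(s_i\ne s_i')$, $\xi_i=\langle|x_i-x_i'|\rangle/4$ and $M=\max_i\max(d_i,\xi_i)$. By eq. (2),

$$\dot d_i\le-2r_0e^{-2g}d_i+6gr_0e^{2g}M,\qquad\tau\dot\xi_i\le d_i/2-\xi_i.$$

Since $3ge^{4g}<0.45$, we obtain $M(t)\le\exp[-t\min(r_0,1/\tau)/2]$. As R stays within 2M of a constant,

$$(Q-1)T\le2\max(1/r_0,\tau)\ln(2/a).$$

Finally, $|\dot R|\le2r_0e^{2g}$ implies $1/r_0\le2T/a$. This proves eq. (13) in the second case.

For small w, our chains have $\Lambda=\nu\tau\Phi(\sqrt{K/w})\ge\nu\tau e^{-1.1/w}$ and $W\le2w\theta$. Equations (12) and (13) thus place the best coherence at large bandwidth, over all wirings and noise amplitudes, between $N\nu\tau e^{-C/w}$ and $N\nu\tau e^{-c/w}$ for periods of order τ. Subthreshold operation therefore permits arbitrarily high coherence, at a cost in bandwidth or size that is exponential in the ratio of threshold to driving voltage.

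# REFERENCES

1) L. Gammaitoni, P. Hänggi, P. Jung, and F. Marchesoni: Rev. Mod. Phys. **70** (1998) 223.

2) A. S. Pikovsky and J. Kurths: Phys. Rev. Lett. **78** (1997) 775.

3) C. B. Muratov, E. Vanden-Eijnden, and W. E: Physica D **210** (2005) 227.

4) Y. Hotta, T. Kanki, N. Asakawa, H. Tabata, and T. Kawai: arXiv:0901.2971. See also N. Asakawa, Y. Hotta, T. Kanki, T. Kawai, and H. Tabata: Phys. Rev. E **79** (2009) 021902.

5) R. Cerf, P. Dai Pra, M. Formentin, and D. Tovazzi: arXiv:2002.08244.

6) P. Dai Pra, M. Fischer, and D. Regoli: J. Stat. Phys. **152** (2013) 37.

7) P. DelMastro, A. Karuvally, H. Hazan, H. Siegelmann, and E. Rietman: arXiv:2506.07253.

8) G. Wainrib: Phys. Rev. E **84** (2011) 051113.

9) B. McNamara and K. Wiesenfeld: Phys. Rev. A **39** (1989) 4854.

10) J. Zheng and Z. Lu: arXiv:2611.41900. For the Markov case, see I. Di Terlizzi and M. Baiesi: J. Phys. A **52** (2019) 02LT03.

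11) Note: We use the planar Hopf theorem. Suppose that the eigenvalues $\mu\pm i\omega_0$, $\omega_0\ne0$, cross the imaginary axis transversally and the first Lyapunov coefficient is negative. Then, for small μ > 0, a neighborhood independent of μ contains exactly one cycle. It is hyperbolic, has radius r of order $\sqrt\mu$, and attracts the whole neighborhood except the equilibrium [Y. A. Kuznetsov: *Elements of Applied Bifurcation Theory* (Springer), Chap. 3]. In normal-form polar coordinates, the angular and radial components of $r\nabla\Theta$ on the cycle tend to 1 and to a constant [E. Brown, J. Moehlis, and P. Holmes: Neural Comput. **16** (2004) 673].

12) P. C. Bressloff and J. MacLaurin: Chaos **28** (2018) 063105; G. Giacomin, C. Poquet, and A. Shapira: arXiv:1512.04436.

13) For related results on switching diffusions, see N. H. Du, A. Hening, D. H. Nguyen, and G. Yin: arXiv:1902.01755.

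14) Note: Let identical oscillators with a hyperbolic stable cycle be coupled smoothly at order κ. Suppose that their averaged phase equations have a locked solution with a simple zero eigenvalue and all other eigenvalues in the open left half-plane. Then, for small κ > 0, the coupled system has a locally unique hyperbolic stable cycle within O(κ) of that solution [F. C. Hoppensteadt and E. M. Izhikevich: *Weakly Connected Neural Networks* (Springer, New York, 1997), Chap. 9].

15) H.-C. Chang, X. Cao, U. K. Mishra, and R. A. York: IEEE Trans. Microwave Theory Tech. **45** (1997) 604.
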